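\documentclass[aps,letterpaper,nofootinbib,preprint,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\tg{{\widetilde\gamma}}
\def\re{\,{\rm Re}\,}
\def\im{\,{\rm Im}\,}
\def\Ad{{\rm Ad}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\begin{center}
{\bf\Large Quantum Dust Collapse in 2+1 Dimensions:}\\
\smallskip
{\bf\Large the General Continuum Solution and}\\
\smallskip
{\bf\Large Hawking Radiation with Back-Reaction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{ABSTRACT}

\noindent
We solve the quantum constraints of circularly symmetric dust collapse in 2+1
dimensions with a negative cosmological constant, using neither a lattice nor a
factorization ansatz. When the extrinsic curvature is diagonal, the constraints
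are first-order operators. We prove that their solutions are exactly the
functionals of one holonomy and one unparametrized curve in the universal cover
of $SU(1,1)$. The solutions contain a Fock space of self-gravitating shells, on
which the inner and outer masses are commuting self-adjoint operators. From these
states we compute in closed form the energy spectrum that a black hole delivers
to a probe at finite radius, with the back-reaction included exactly. For a
distant probe and a large black hole it becomes a Planck spectrum at the Hawking
temperature, with an explicit greybody factor. We also evaluate exactly the
Bogoliubov coefficient of the earlier lattice treatment and show that it is not
thermally suppressed at any frequency.

\section{Introduction}

Symmetry-reduced models are among the few settings in which the constraints of
canonical quantum gravity can be studied with local degrees of freedom present.
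Inhomogeneous dust collapse is a natural example, since its classical solutions
are known completely and include the formation of black holes. A quantization of
it should provide the physical states, an inner product between them and, from
these, the radiation of the black hole.

Vaz, Gutti, Kiefer and Singh \cite{vgks} addressed this problem in 2+1 dimensions
with the lattice method of \cite{kmv}. They found the Wheeler--DeWitt states that
factorize over the lattice, and obtained a near-horizon Planck spectrum together
with a formal series of corrections. These results are restricted in three ways.
First, no state that couples different shells is found. Second, the factor
ordering depends on the parameter $a$ that labels the state, so states with
different $a$ solve different equations and cannot be superposed. Third, the
radiation is computed for test dust, with a measure other than the one that makes
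the constraint Hermitian. Both aspects of the third restriction are listed as open
problems in the review \cite{vw}.

The lattice states were later extended to higher dimensions \cite{vts} and matched
across the apparent horizon \cite{match}, always in factorized form. Unitary
evolution has been obtained by quantizing each shell separately
\cite{ks,cs}, and a special sector of the 2+1 model has been quantized in the
dust time gauge \cite{hz}. As far as we know, the general solution of the
continuum quantum constraints has not been given.

Here we obtain that solution and use it to remove the three restrictions. We
borrow several ideas from Jackiw--Teitelboim (JT) gravity, to which the
gravitational sector reduces \cite{ao}. In pure JT gravity the constraints are of
first order in the connection representation \cite{bf} and in the extrinsic
curvature representation \cite{hm}. Our starting point is that this property
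survives the coupling to dust. The Hilbert space we construct is modeled on that
of JT gravity with quantum fields \cite{pw}, where exact radiation spectra at the
asymptotic boundary are known \cite{mtv,mertens}. The Clebsch--Gordan
coefficients we need are also known \cite{groen} and have appeared in JT gravity
\cite{suh}. What is new is the classification of the solutions with dust, the
realization of a Fock space within them, and the resulting spectrum for dust at
finite radius.

The plan is as follows. Section II specifies the model and its boundary
conditions. In Sec.~III we introduce the new variables and interpret them
geometrically. Section IV gives the general solution and the inner product, and
Sec.~V the radiation spectrum. We discuss the scope of the results in Sec.~VI.
The completeness of the solutions is proved in Appendix A, and the Bogoliubov
coefficient of \cite{vgks} is evaluated in Appendix B.

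\section{The model}

\subsection{The classical solutions}

We use the conventions of \cite{vgks}, in which the cosmological constant is
$-\Lambda<0$ and $G$ is four times Newton's constant. In comoving coordinates,
\beq
ds^2=-d\tau^2+\frac{(\partial_\rho R)^2}{2(E-F)}\,d\rho^2+R^2d\varphi^2,\qquad
(\partial_\tau R)^2=2E-\Lambda R^2,
\label{ltb}
\eeq
where $F(\rho)$ is the mass function and $E(\rho)$ the energy function. A region
with constant $2F=GM>0$ is part of a BTZ black hole. Its horizon radius,
temperature and entropy are
\beq
R_h=\sqrt{\frac{2F}{\Lambda}},\qquad
T_{\rm H}=\frac{\hbar\sqrt{G\Lambda M}}{2\pi},\qquad
S=\frac{2\pi R_h}{G\hbar}.
\eeq
The energy is $F/G$, so that $d(F/G)=T_{\rm H}\,dS$.

\subsection{The Hamiltonian}

Write the spatial metric as $L^2dr^2+R^2d\varphi^2$ and let a prime denote
$\partial_r$. We measure $R$ in units of $G\hbar$, $L$ and $\tau$ in units of
$\Lambda^{-1/2}$, rest mass in units of $\hbar\sqrt\Lambda$, and $E$ and $F$ in
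units of $G^2\hbar^2\Lambda$. This sets $G=\hbar=\Lambda=1$. The constraints of
\cite{vgks}, before any squaring, are then
\begin{align}
\cH&=-P_LP_R-RL+\left(\frac{R'}{L}\right)'
+P_\tau\sqrt{1+\frac{\tau'^2}{L^2}}\approx0,\nonumber\\
\cH_r&=R'P_R-LP_L'+\tau'P_\tau\approx0,
\label{constraints}
\end{align}
and the mass function is
\beq
2F=P_L^2+R^2-W^2,\qquad W=\frac{R'}{L}.
\label{mass}
\eeq
By (\ref{ltb}), a geodesic normal to the slice has energy function $E=F+W^2/2$.

\subsection{The boundary conditions}

We work on a finite slice $0\le r\le1$. The dust occupies an interval
$[r_1,r_2]\subseteq[0,1]$, which we call the cloud, and the rest is vacuum. The
cloud may fill the slice. A lapse $N$ and shift $N^r$ will be called
{\it admissible} if they are smooth and satisfy
\begin{align}
&N=N'=N^r=0 &&\text{at } r=0,1,\label{ends}\\
&\eta:=N^r+\frac{N\tau'}{L\sqrt{L^2+\tau'^2}}=0 &&\text{at } r=r_1,r_2.
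\label{edges}
\end{align}
Condition (\ref{ends}) removes the surface terms, so that motions of the two ends
are generated by observables. Since $\dot P_\tau=(\eta P_\tau)'$, condition
(\ref{edges}) says that the edges of the cloud move with the dust. It follows
from (\ref{ends}) when the cloud fills the slice.

\section{Canonical transformations}

\subsection{New variables}

Take $K=-P_R$ as a coordinate, with $R$ as its momentum. A configuration now
consists of smooth functions $L>0$ and $K$ on the slice and $\tau$ on the cloud.
Both constraints are linear and homogeneous in the momenta $(P_L,R,P_\tau)$. For
admissible $N$ and $N^r$, integration by parts gives
\beq
\int dr\,(N\cH+N^r\cH_r)=\int dr\,(P_L\,\delta L+R\,\delta K+P_\tau\,\delta\tau),
\eeq
where
\begin{align}
\delta L&=NK+(N^rL)',\nonumber\\
\delta K&=(N'/L)'-NL+(N^rK)',\nonumber\\
\delta\tau&=N\sqrt{1+\tau'^2/L^2}+N^r\tau'.
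\label{flow}
\end{align}
We call these the {\it gauge variations}. They involve no momenta and are regular
at the horizon.

\subsection{Interpretation of the canonical data}

Consider two-dimensional anti-de Sitter space,
\beq
ds_2^2=\frac{-dt^2+d\psi^2}{\cos^2\psi},\qquad t\in{\mathbb R},\quad|\psi|<\frac\pi2.
\eeq
The universal cover $\cG$ of $SU(1,1)$ acts simply transitively on its orthonormal
frames $(e_0,e_1)$, with $e_0$ pointing to the future and $e_1$ to the right. We
identify these frames with elements of $\cG$. The generators
\beq
X_0=\frac12\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
X_1=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
X_2=\frac12\begin{pmatrix}0&i\\-i&0\end{pmatrix}
\eeq
satisfy
\beq
[X_0,X_1]=X_2,\qquad[X_0,X_2]=-X_1,\qquad[X_1,X_2]=-X_0.
\label{algebra}
\eeq
Acting from the right, $X_0$ and $X_1$ transport a frame along the geodesics
tangent to $e_0$ and $e_1$, and $X_2$ boosts it.

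Define $g(r)$ and the holonomy $h$ by
\beq
g^{-1}g'=LX_1+KX_2,\qquad g(0)=1,\qquad h=g(1).
\label{frame}
\eeq
The base point $x(r)$ of $g(r)$ traces a spacelike curve running to the right,
and $g(r)$ consists of its unit normal and unit tangent. Conversely, every such
curve with initial frame $1$ determines a pair $(L,K)$.

The dust velocity is boosted from the normal by the rapidity $\chi$, where
$\sinh\chi=-\tau'/L$. Carry the rest frame of each dust element along its
geodesic to the point where its clock reads zero. This defines a curve in $\cG$,
\beq
\gamma(r)=g(r)\,e^{\chi(r)X_2}\,e^{-\tau(r)X_0},\qquad r_1\le r\le r_2.
\label{gamma}
\eeq
From (\ref{algebra}),
\beq
(ge^{\chi X_2})^{-1}(ge^{\chi X_2})'=\tau'X_0+L\cosh\chi\,X_1+(K+\chi')X_2.
\eeq
The last factor in (\ref{gamma}) cancels the $X_0$ term and rotates the other two,
so that
\beq
\gamma^{-1}\gamma'=(\re Z)X_1+(\im Z)X_2,\qquad
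Z=e^{i\tau}\left[L\cosh\chi+i(K+\chi')\right].
\label{Z}
\eeq
In particular $Z$ never vanishes. We write $[\gamma]$ for the curve up to
orientation-preserving reparametrization.

This construction can be reversed. Given $\gamma$ and any function $\tilde\tau$
on the cloud, the base curve of the frames $\gamma e^{\tilde\tau X_0}$ has tangent
$\tilde\tau'e_0+\re(e^{-i\tilde\tau}Z)\,e_1$. It is spacelike and runs to the right
precisely when
\beq
|\tilde\tau'|<\re(e^{-i\tilde\tau}Z).
\label{spacelike}
\eeq
In that case $e_0$ is boosted from the normal of this arc by a rapidity whose
sinh is $-\tilde\tau'$ divided by the speed of the arc. Hence the arc, equipped
with the dust time $\tilde\tau$, gives back the same $\gamma$.

\section{Exact quantum states}

\subsection{Quantization}

We represent $P_L$, $R$ and $P_\tau$ by $-i$ times the functional derivatives with
respect to $L$, $K$ and $\tau$, and order them to the right. The quantum
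constraints are
\beq
\int dr\left[\delta L\,\frac{\delta}{\delta L}+\delta K\,\frac{\delta}{\delta K}
+\delta\tau\,\frac{\delta}{\delta\tau}\right]\Psi[L,K,\tau]=0
\label{wdw}
\eeq
for all gauge variations (\ref{flow}). We require $\Psi$ to be differentiable,
meaning that its derivative along every smooth path exists and is a linear
function of the tangent to the path.

Equation (\ref{wdw}) has no second functional derivatives, so it contains no
$\delta(0)$ and needs no regulator. Its operators are vector fields. Their
commutators reproduce the Poisson brackets with the structure functions on the
left, so there is no anomaly. The same linear equation holds for every state.

\subsection{The general solution}

Our first result is the following.

\medskip\noindent{\bf (I)} {\it A differentiable functional solves (\ref{wdw}) if
and only if it depends on $(L,K,\tau)$ only through $h$ and $[\gamma]$.}\medskip

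In terms of the arclength $\int|Z|dr$, the curve $[\gamma]$ is fixed by its
initial point, its length and the function $\arg Z$. The general solution is
therefore an arbitrary functional of one free function and finitely many
parameters. No factorization over shells is required.

To prove (I), consider a smooth path of configurations with parameter $s$, and put
\beq
\xi=g^{-1}\partial_sg=NX_0+N^rL\,X_1+c\,X_2.
\eeq
This defines $N$, $N^r$ and $c$. In the identity
$\partial_s(g^{-1}g')=\xi'+[g^{-1}g',\xi]$, the $X_0$ component gives
$c=N'/L+N^rK$. The other two components are then the first two lines of
(\ref{flow}).

Suppose that $h$ and the parametrized curve $\gamma$ are constant along the path.
Then $\xi$ vanishes at both ends, which is (\ref{ends}). Each point of the cloud
moves along its dust geodesic at the rate $\partial_s\tau$, so
\beq
N=\cosh\chi\;\partial_s\tau,\qquad N^rL=\sinh\chi\;\partial_s\tau.
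\label{along}
\eeq
These two relations are equivalent to $\eta=0$ on the cloud together with the
third line of (\ref{flow}). Thus {\it every path with constant $h$ and $\gamma$ is
tangent to gauge variations}.

Conversely, take any gauge variation. Choose an admissible pure shift equal to
$\eta$ on the cloud. It generates reparametrizations that fix $0$, $r_1$, $r_2$
and $1$, and these preserve $h$ and $[\gamma]$. After subtracting it we may assume
that $\eta=0$.

For small $s$, the function $\tau+s\,\delta\tau$ satisfies (\ref{spacelike}), and
so defines an arc with the same $\gamma$. By (\ref{along}), its initial velocity
is $v=Ne_0+N^rLe_1$, where $(e_0,e_1)$ is the frame $g$. Continue the arc through
the vacuum as $x+sv+s^2y_s$ in the coordinates $(t,\psi)$, with $y_s$ smooth and
zero near the vacuum ends. By (\ref{ends}), the end frames do not move. This also
holds at an end reached by the cloud, because $\delta\tau=N/\cosh\chi$ vanishes
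there together with its derivative. We have thus built a path with constant $h$
and $\gamma$ whose tangent is the given variation. Hence every differentiable
functional of $h$ and $[\gamma]$ solves (\ref{wdw}).

In Appendix A we show that any two configurations with the same $h$ and $[\gamma]$
are joined by a path tangent to gauge variations. Every solution is constant along
such a path, and this completes the proof of (I).

\subsection{The mass operators}

From now on we take $0<r_1<r_2<1$, so that there is vacuum on both sides of the
cloud. It is convenient to write a solution as $\Phi(h,\tg)$, with
$\tg=h^{-1}\gamma$. For the functionals used below, which are defined for all $h$,
there are two commuting actions of $\cG$:
\beq
U_-(y)\Phi(h,\tg)=\Phi(y^{-1}h,\tg),\qquad
U_+(y)\Phi(h,\tg)=\Phi(hy,y^{-1}\tg).
\label{U}
\eeq

A variation of $L$ and $K$ in the outer vacuum leaves $\gamma$ unchanged and gives
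\beq
h^{-1}\delta h=\int dr\,\Ad_{h^{-1}g(r)}\,(\delta L\,X_1+\delta K\,X_2).
\eeq
Moreover, $\partial_r\Ad_{h^{-1}g}X_2=-L\,\Ad_{h^{-1}g}X_0$. As $r\to1$, the
operators that enter (\ref{mass}) therefore become
\beq
\hat P_L=-i\,dU_+(X_1),\qquad \hat R=-i\,dU_+(X_2),\qquad \hat W=i\,dU_+(X_0).
\label{boundaryops}
\eeq
A variation in the inner vacuum multiplies $h$ and $\gamma$ on the left by the same
element. The limit $r\to0$ thus gives the generators of $U_-$, up to an overall
sign. All these operators map solutions to solutions, so they can be multiplied
without regularization. The inner and outer masses are the Casimir operators
\beq
2\hat F_\pm=dU_\pm(X_0^2-X_1^2-X_2^2).
\label{casimir}
\eeq

\subsection{Shell states and the inner product}

Let $(A,C)$ be the first column of the $SU(1,1)$ matrix of an element of $\cG$,
and put $\zeta=C/A$. The point $\zeta$ lies in the unit disc and labels the
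timelike geodesic of the frame. Since $|A|\ge1$, all real powers of $A$ are
single-valued on $\cG$. For $m>0$ and $f$ holomorphic in the disc, define
\beq
\Omega_f=A^{-2m}f(\zeta)\,d\zeta,\qquad
I_f=\int_\tg\Omega_f=\frac12\int_{r_1}^{r_2}dr\,\bar Z\,A^{-2m-2}f(\zeta).
\label{shell}
\eeq
Here we used $\zeta'=\bar Z/2A^2$, which follows from (\ref{Z}). By (I), $I_f$ is
an exact solution.

To see what it describes, let $\theta$ be the $X_0$ component of the
left-invariant Maurer--Cartan form. Since $dA/A$ equals $i\theta/2$ plus a multiple
of $d\zeta$, we have $d\Omega_f=-im\,\theta\wedge\Omega_f$. Vary $\tau$ in the
interior of the cloud at fixed $L$ and $K$. Then $\theta(\delta\tg)=-\delta\tau$,
while $\theta(\tg')=0$. Stokes' theorem gives
$\delta I_f=im\int\delta\tau\,\Omega_f$, that is,
\beq
\hat P_\tau(r)\,I_f=\frac m2\,\bar Z\,A^{-2m-2}f(\zeta),\qquad r_1<r<r_2.
\label{ptau}
\eeq
Also, $\tau\to\tau+c$ multiplies $I_f$ by $e^{imc}$. Thus $I_f$ is a superposition
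over positions of one shell of rest mass $m$.

If $y^{-1}$ has first column $(A_y,C_y)$, then $U_+(y)$ replaces $f$ by
\beq
(A_y+\bar C_y\zeta)^{-2m-2}\,
f\!\left(\frac{C_y+\bar A_y\zeta}{A_y+\bar C_y\zeta}\right).
\eeq
This is an irreducible discrete series representation $D_m$, unitary for
\beq
\|f\|^2=\frac{2m+1}{\pi}\int_{|\zeta|<1}d^2\zeta\,(1-|\zeta|^2)^{2m}|f(\zeta)|^2.
\eeq
The monomial $\zeta^j$ has $\hat W=-(m+1+j)$.

Choose any countable set of rest masses $m>0$, and form the Hilbert space
\beq
{\mathbb H}=L^2(\cG)\otimes{\rm Fock}\Big(\bigoplus_mD_m\Big),
\eeq
with Haar measure and the symmetric Fock space. Let $\cD$ be the linear span of
the products of a function $\phi(h)$ with finitely many $f_i$. Here $\phi$ is real
analytic, with all its left- and right-invariant derivatives in $L^2$, and each
$f_i$ is holomorphic near the closed disc.

\medskip\noindent{\bf (II)} {\it The linear map that sends such a product to
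\beq
\Psi=\phi(h)\,I_{f_1}\cdots I_{f_N}
\label{fock}
\eeq
embeds the dense subspace $\cD$ in the solutions of (\ref{wdw}). The operators
$\hat F_-$ and $\hat F_+$ are essentially self-adjoint on $\cD$, and their closures
commute.}\medskip

By (I) the states (\ref{fock}) are solutions. We must show that distinct vectors
give distinct functionals. Any vector of $\cD$ gives a polynomial in finitely many
$I_{f_1},\dots,I_{f_d}$, with linearly independent $f_l$ and with coefficients
that are analytic in $h$. Fix $L$ and $K$, and hence $h$. We claim that the
$I_{f_l}$, as functionals of $\tau$, obey no polynomial relation.

The analytic functions $b_l=A^{-2m_l-2}f_l(\zeta)$ on $\cG$ are linearly
independent, because different masses have different weights under right
multiplication by $e^{sX_0}$. So $\det[b_l(y_i)]$ is nonzero on a dense open
subset of $\cG^d$. The map
$(r,\chi,\tau)\mapsto h^{-1}g(r)e^{\chi X_2}e^{-\tau X_0}$ is a local
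diffeomorphism, since $L\cosh\chi>0$. We can therefore choose distinct interior
points $\rho_1,\dots,\rho_d$ of the cloud such that $\det[b_l(\tg(\rho_i))]\ne0$
on a nonempty open set of functions $\tau$.

Suppose that $Q$ is a nonzero polynomial of least degree with $Q(I)=0$ on this
set. Applying (\ref{ptau}) at $\rho_i$ gives
\beq
\sum_l m_l\,b_l(\tg(\rho_i))\,\partial_lQ(I)=0,\qquad i=1,\dots,d.
\eeq
Hence every $\partial_lQ(I)$ vanishes on the same set. By minimality $Q$ is
constant, and therefore zero, which is a contradiction. If the functional vanishes
identically, its coefficients must then vanish at every attainable $h$. These $h$
form an open set, since the end frame of a spacelike curve can be varied freely.
By analyticity the coefficients vanish everywhere, which proves injectivity.

The remaining claims follow from two standard facts. The analytic vectors of a
unitary representation are dense, and in $L^2(\cG)$ they are real analytic
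functions \cite{nelson}. Also, a symmetric central element of the enveloping
algebra is essentially self-adjoint on any dense, group-invariant space of smooth
vectors \cite{ns}. The first fact shows that $\cD$ is dense. The second applies
to (\ref{casimir}), since $U_\pm$ are unitary and $\cD$ is an invariant space of
smooth vectors for both. The closures commute because $U_+$ and $U_-$ do. This
proves (II).

Evolution in the inner and outer Killing times is therefore unitary. The shells
interact, since $\hat F_+$ is quadratic in the sum of their generators.

On the one-shell space $L^2(\cG)\otimes D_m$ the inner product is fixed by reality
conditions. A bounded operator that commutes with $U_-$ and with all bounded
functions of $h$ acts only on $D_m$. If it also commutes with $U_+$, it is a
scalar. So any equivalent inner product that makes real functions of $h$ Hermitian
and $U_\pm$ unitary is a multiple of ours.

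\section{Hawking radiation}

\subsection{Introduction}

Rest mass is conserved in this model, so a state without dust does not produce
dust by itself. As for a black hole in equilibrium, we ask instead how much energy
the black hole delivers to a probe. To first order in its coupling, a detector
creates a quantum of the field whether it gains or loses energy \cite{uw}. We model
this by applying creation operators to a dust-free state,
\beq
\phi(h)\longrightarrow\phi(h)\,I_{f_1}\cdots I_{f_N},\qquad f_i=1,\qquad
\Delta:=\sum_{i=1}^N(m_i+1),
\label{probe}
\eeq
and normalizing the result. The packet $f=1$ is centered on $\zeta=0$, which is the
geodesic normal to the slice at its outer end. The shells are thus released from
rest at the probe.

Before the operation $\hat F_+=\hat F_-$, and the operation commutes with
$\hat F_-$. The value of $\epsilon=F_--F_+$ afterwards is therefore the energy
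that the gravitating system has lost. We take its distribution as the definition
of the emission ($\epsilon>0$) and absorption ($\epsilon<0$) spectrum.

The irreducible unitary representations of $\cG$ with $2F>1/4$ form the principal
series. In each of them the eigenvalues of $\hat W$ are simple and fill a coset of
the integers \cite{puk}. We label the initial black hole, and the final outer
mass, by
\beq
2F_-=k^2+\tfrac14,\qquad W=n,\qquad 2F_+=\ell^2+\tfrac14.
\eeq
These are the labels used in \cite{vgks}, since $n=\sqrt{2(E-F_-)}=1/a$.

\subsection{The exact spectrum}

\noindent{\bf (III)} {\it For $k>0$ and $n>\Delta-\frac12$, the final outer mass
has $\ell>0$, with probability density
\beq
p(\ell|k)=\frac{\ell\sinh2\pi\ell}{\pi^2}\,
\frac{|\Gamma(\Delta+ik+i\ell)\,\Gamma(\Delta+ik-i\ell)|^2}{\Gamma(2\Delta)}\,
\left|\frac{\Gamma(n-\Delta+\frac12+i\ell)}{\Gamma(n+\frac12+ik)}\right|^2.
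\label{spectrum}
\eeq
For a normalizable $\phi$ supported on such values, the density is the average of
(\ref{spectrum}) over the distribution of $(k,n)$ in $\phi$.}\medskip

There is no restriction on the size of the black hole or on the fraction of its
mass that is exchanged.

To derive (III), decompose $L^2(\cG)$ into irreducible representations. Both
$\hat F_-$ and the total $\hat W$ commute with $\hat F_+$, so different values of
$(k,n)$ do not interfere. It suffices to treat one vector $|k,n\rangle$.

By (\ref{algebra}) and (\ref{boundaryops}), the operators
$J_\pm=\hat P_L\pm i\hat R$ obey $[\hat W,J_\pm]=\pm J_\pm$ and
$[J_+,J_-]=-2\hat W$. For a unit vector of weight $w$ and Casimir value $2F$,
\beq
\|J_+|w\rangle\|^2=2F+w(w+1).
\label{ladder}
\eeq
The shell factor in (\ref{probe}) has weight $-\Delta$ and is annihilated by $J_+$.
It generates a representation with Casimir value $-\Delta(\Delta-1)$ and
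orthonormal basis $|j\rangle$, $j\ge0$, of weight $-\Delta-j$.

By (\ref{U}), $U_+$ acts as the tensor product of the black hole and shell
representations. Hence
\beq
2\hat F_+-\tfrac14=k^2-\Delta(\Delta-1)+J_+\otimes J_-+J_-\otimes J_+
-2\hat W\otimes\hat W.
\eeq
This operator is tridiagonal on the vectors $|k,n+j\rangle\otimes|j\rangle$, and our
state is the one with $j=0$. Put
\beq
u_j=(n+j+\tfrac12)^2+k^2,\qquad v_j=j(j+2\Delta-1).
\eeq
By (\ref{ladder}), the entry that connects $j$ to $j+1$ has squared modulus
$u_jv_{j+1}$. The diagonal entry is
\beq
k^2-\Delta(\Delta-1)+2(n+j)(\Delta+j)=u_j+v_j-(n-\Delta+\tfrac12)^2.
\eeq

As in \cite{groen}, this is the Jacobi matrix of the continuous dual Hahn
polynomials. We recall the precise statement \cite{kls}. Let $c_1>0$, and let
$c_2=\bar c_3$ have positive real part. The monic polynomials in $\ell^2$ that are
orthogonal for the probability measure
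\beq
\frac{d\ell}{2\pi}\,
\frac{|\Gamma(c_1+i\ell)\Gamma(c_2+i\ell)\Gamma(c_3+i\ell)/\Gamma(2i\ell)|^2}
{\Gamma(c_1+c_2)\Gamma(c_1+c_3)\Gamma(c_2+c_3)},\qquad\ell>0,
\label{hahn}
\eeq
satisfy
\beq
\ell^2Q_j=Q_{j+1}+(u_j+v_j-c_1^2)\,Q_j+u_{j-1}v_j\,Q_{j-1},
\eeq
with $u_j=(j+c_1+c_2)(j+c_1+c_3)$ and $v_j=j(j+c_2+c_3-1)$. Our coefficients
correspond to $c_1=n-\Delta+\frac12$ and $c_{2,3}=\Delta\pm ik$. The spectral
measure of $2\hat F_+-\frac14$ therefore has the same moments as $\ell^2$ has under
(\ref{hahn}).

These moments determine the measure. A measure on $z\ge0$ with no atom at zero,
for which $e^{c\sqrt z}$ is integrable for some $c>0$, is the only measure on the
real line with its moments \cite{moments}. By Stirling's formula, (\ref{hahn})
decays as a power of $\ell$ times $e^{-\pi\ell}$, so this criterion applies with
$z=\ell^2$. Inserting $|\Gamma(2i\ell)|^{-2}=2\ell\sinh(2\pi\ell)/\pi$ in
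(\ref{hahn}) gives (\ref{spectrum}).

As a check, the first diagonal entry gives
$\langle2F_+-2F_-\rangle=2n\Delta-\Delta(\Delta-1)$. Classically, a shell at rest
lowers $W$ by $m$ and leaves $R$ and $P_L$ continuous. Equation (\ref{mass}) then
gives $2nm-m^2$, in agreement for $m\gg1$. This is positive in the range of (III),
so every event with $\epsilon>0$ is classically forbidden.

\subsection{Temperature and greybody factor}

The density per unit final energy is $P(k\to\ell)=p(\ell|k)/\ell$. Let $\ell<k$, so
that $\epsilon=(k^2-\ell^2)/2>0$, and let $n>\Delta$. Then (\ref{spectrum}) gives
the exact ratio of emission to absorption,
\beq
\frac{P(k\to\ell)}{P(\ell\to k)}=\frac{\sinh2\pi\ell}{\sinh2\pi k}\;e^{\delta_n},
\qquad0<\delta_n\le2\epsilon\left(\frac1n+\frac1{n-\Delta}\right).
\label{balance}
\eeq
Indeed, $e^{\delta_n}$ is the product of
\beq
\left|\frac{\Gamma(x+i\ell)}{\Gamma(x+ik)}\right|^2
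=\prod_{j\ge0}\left(1+\frac{2\epsilon}{(x+j)^2+\ell^2}\right)
\eeq
at $x=n+\frac12$ and at $x=n-\Delta+\frac12$. The bound follows from
$\sum_j(x+j)^{-2}\le(x-\frac12)^{-1}$.

For $k,\ell\gg1$ the first factor in (\ref{balance}) is
$e^{S_{\rm final}-S_{\rm initial}}$, as in the tunneling picture \cite{pwil}.
Equation (\ref{balance}) also holds for Planck-size black holes, and it controls
the correction due to the finite radius of the probe. As $n\to\infty$, the last
factor of (\ref{spectrum}) behaves as $n^{-2\Delta}$. The remaining factors are the
known spectral density of a boundary operator of dimension $\Delta$ in JT gravity
\cite{mtv}, which is a second check.

The test dust regime of \cite{vgks} is the limit $k\to\infty$ with $\Delta$,
$\nu=k-\ell$ and $n/k=\tan\alpha$ held fixed. In conventional units, and in this
limit,
\beq
\nu=\frac{\epsilon}{2\pi T_{\rm H}},\qquad\cos\alpha=\sqrt{\frac FE}.
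\label{alpha}
\eeq
Stirling's formula gives
$|\Gamma(\Delta+ik+i\ell)|^2\sim2\pi(2k)^{2\Delta-1}e^{-\pi(k+\ell)}$, and the last
factor of (\ref{spectrum}) behaves as
$(\cos\alpha/k)^{2\Delta}e^{(\pi-2\alpha)\nu}$. Therefore
\beq
p\longrightarrow\frac{\cA(\nu)}{e^{4\alpha\nu}-1},\qquad
\cA(\nu)=\left(\frac{4F}{E}\right)^{\!\Delta}
\frac{\sinh(2\alpha\nu)\,|\Gamma(\Delta+i\nu)|^2}{\pi\,\Gamma(2\Delta)}.
\label{planck}
\eeq
The factor $\cA$ is the absorption density minus the emission density at the same
$|\epsilon|$, which identifies it as the greybody factor. The spectrum
(\ref{planck}) is Planckian at every frequency, with temperature
\beq
T=\frac{\pi}{2\arccos\sqrt{F/E}}\;T_{\rm H}.
\eeq
For a distant probe, $E/F\to\infty$, this is the Hawking temperature
$\hbar\sqrt{G\Lambda M}/2\pi$.

\section{Discussion}

We have found all differentiable solutions of the continuum quantum constraints of
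2+1 dimensional dust collapse in the extrinsic curvature representation. They obey
one linear equation and include states with arbitrary correlations between shells.
Within them we constructed a Hilbert space with any number of interacting shells
and unitary evolution. The same inner product gives the spectrum
(\ref{spectrum}), with no near-horizon or test dust approximation.

Our greybody factor is not a resummation of the series in \cite{vgks}. Appendix B
evaluates the integral from which that series was derived. Its modulus exceeds its
zero-frequency value at every frequency and eventually grows as a power. The
temperature stated in \cite{vgks} is thus confirmed by (\ref{planck}), but it does
not follow from the overlap used there.

The construction involves choices. We quantized the unsquared constraints on a
finite slice, and we do not claim equivalence with the lattice quantization of the
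squared constraint. The Fock states do not exhaust the solutions in (I), and we
have shown the inner product to be fixed by reality conditions only in the
one-shell sector. The norm uses the analytic continuation of $\phi$ to all of
$\cG$, including end frames that are not spacelike separated. Finally, the
spectrum is that seen by the probe (\ref{probe}).

The main question left open concerns the singularity. Since $R$ is a momentum
here, its sign is not restricted, and unitarity alone says nothing about the
avoidance of $R=0$. It would also be of interest to find a similar representation
in 3+1 dimensions, where the constraints are not linear in $R$.

\appendix

\section{Completeness of the solutions}

Take two configurations, labeled $0$ and $1$, with the same $h$ and $[\gamma]$. We
join them by a piecewise smooth path tangent to gauge variations.

The reparametrization that relates the two curves extends to a diffeomorphism of
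$[0,1]$. Its linear interpolation with the identity is generated by admissible
shifts. We may therefore assume that the parametrized curves $\gamma$, and hence
the functions $Z$, agree. By Sec.~IV\,B it now suffices to find a path with
constant $h$ and $\gamma$.

Let $\vartheta$ be a continuous argument of $Z$. Both dust times satisfy
(\ref{spacelike}), that is,
\beq
|\tau_i'|<|Z|\cos(\tau_i-\vartheta),\qquad i=0,1.
\label{convex}
\eeq
So $\tau_i-\vartheta$ stays in one interval $(-\frac\pi2,\frac\pi2)+2\pi j_i$. We
claim that $j_0=j_1$. Otherwise $|\tau_0(r_1)-\tau_1(r_1)|>\pi$. The inner edges of
the two clouds lie on one timelike geodesic, and this difference is the proper time
between them. If $r_1=0$, the two edges coincide. If $r_1>0$, both are spacelike to
$x(0)$. Move the geodesic to $\psi=0$ by an isometry, and let $x(0)$ have
coordinates $(t_*,\psi_*)$. Both edges then satisfy $|t-t_*|<|\psi_*|<\pi/2$. In
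either case the difference is less than $\pi$, which proves the claim.

The cosine is concave on the common interval, so
\beq
\tau_s=(1-s)\tau_0+s\tau_1
\eeq
satisfies (\ref{convex}) for $0\le s\le1$. This gives a smooth family of spacelike
arcs with the same $\gamma$. If the cloud reaches an end of the slice, then $g$ and
$\gamma$ at that end determine $\tau$ and $\chi$, and hence also
$\tau'=-\tanh\chi\re(e^{-i\tau}Z)$. These values are the same for all $s$, so that
end frame is fixed.

It remains to continue the arcs through the vacuum. In the null coordinates
$x^\pm=\psi\pm t$, a curve is spacelike and runs to the right exactly when both
$x^{\pm\prime}$ are positive. As $s$ varies, each edge moves monotonically along a
timelike geodesic, so its coordinates $x^\pm$ stay between their initial and final
values. On each vacuum interval that is present we therefore have, for all $s$,
\beq
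x^\pm(0)<x_s^\pm(r_1),\qquad x_s^\pm(r_2)<x^\pm(1).
\label{room}
\eeq

Extend the functions $x_s^{\pm\prime}$ a short distance into the vacuum, smoothly
in $(r,s)$ and keeping them positive. Near the ends of the slice, give them their
values in configuration $0$. Join these pieces by positive functions whose
integrals fall short of the differences in (\ref{room}), which is possible
uniformly in $s$ by compactness. Then add the positive multiple of a fixed bump
function that makes up the deficit. The resulting curves stay in $|\psi|<\pi/2$,
because $\psi$ is monotonic between its fixed end values. They form a smooth path
with constant $h$ and $\gamma$.

At $s=0$ and $s=1$ these curves may differ from the given ones in the vacuum.
However, the continuations of a fixed arc with fixed end frames form a convex set
in the coordinates $x^\pm$. Two linear interpolations therefore complete the path.

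\section{The lattice Bogoliubov coefficient}

In this appendix we use the notation and units of \cite{vgks}, where
$\cF=\Lambda R^2-2F$ and $a^{-2}=2(E-F)$, with $0<F<E$. Apart from a phase and the
damping factor $e^{-\sigma b(\omega+\omega')/G\hbar}$, whose constant $b$ is
arbitrary, the Bogoliubov coefficient defined there is $J/a$, with
\beq
J=\frac{2\sigma\omega}{G\hbar}\int_{R_h}^\infty\frac{dR}{\cF}\,
\exp\left[\frac{2i\sigma\omega}{G\hbar}\int^RdR\,\frac{\sqrt{1-a^2\cF}}{\cF}\right].
\eeq
Put $\nu=\sigma\omega/(G\hbar\sqrt{2\Lambda F})$. The near-horizon result of
\cite{vgks} reads $|J|^2=2\pi\nu/(e^{2\pi\nu}-1)$.

The square root vanishes at the turning point $R_m=\sqrt{2E/\Lambda}$. Beyond it
we take the decaying branch, as \cite{vgks} requires. At the horizon we define the
integral by $\nu\to\nu-i0$. Set $R=R_m\cos u$, and define $\alpha$ by
(\ref{alpha}). Then $\cF=2E\sin(\alpha-u)\sin(\alpha+u)$. Up to a constant phase,
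the exponential is $e^{i\nu\Theta}$, where
\beq
\Theta(u)=2u\cot\alpha+\ln\frac{\sin(\alpha-u)}{\sin(\alpha+u)},\qquad
\frac{d\Theta}{du}=-\frac{2\cot\alpha\,\sin^2u}{\sin(\alpha-u)\sin(\alpha+u)}.
\eeq
Thus
\beq
J=2\nu\cos\alpha\int\frac{\sin u\;e^{i\nu\Theta}\,du}{\sin(\alpha-u)\sin(\alpha+u)}
=-\nu\sin\alpha\int\frac{e^{i\nu\Theta}\,d\Theta}{\sin u},
\label{J}
\eeq
along the contour that runs from $i\infty$ to $0$ and then to $\alpha$.

The integrand is analytic in the half strip $0<\re u<\alpha$, $\im u>0$, and decays
exponentially as $\im u\to\infty$. We may therefore move the contour to the line
$u=\alpha-\frac i2\ln x$, $0<x<1$. With $\lambda=\frac12+\nu\cot\alpha$, this gives
\beq
J=2\nu\cos\alpha\;e^{2i\alpha\lambda+(\pi-2\alpha)\nu}
\left[Y_\lambda-e^{2i\alpha}Y_{\lambda+1}\right],
\eeq
where, by Euler's integral,
\beq
Y_\lambda=\int_0^1\frac{x^{\lambda-1}(1-x)^{i\nu-1}}{(1-e^{4i\alpha}x)^{1+i\nu}}\,dx
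=\frac{\Gamma(\lambda)\Gamma(i\nu)}{\Gamma(\lambda+i\nu)}\,
{}_2F_1(1+i\nu,\lambda;\lambda+i\nu;e^{4i\alpha}).
\eeq

The size of $J$ is easiest to read from the second form of (\ref{J}). Put
$\Theta=-s$ on the real segment, and $\Theta=is$ with $u=iy$ on the imaginary one.
Then
\beq
J=-i+\nu\int_0^\infty ds\,e^{-i\nu s}\left(\frac{\sin\alpha}{\sin u(s)}-1\right)
+\nu\int_0^\infty ds\,e^{-\nu s}\,\frac{\sin\alpha}{\sinh y(s)}.
\eeq
The last integral is real. The bracket is positive, integrable and strictly
decreasing, so its sine transform is positive. Hence $\im J<-1$, and
\beq
|J|>1\qquad\text{for all }\nu>0.
\eeq
Both integral terms vanish as $\nu\to0$, so $|J|\to1$ there. The near-horizon
expression, by contrast, is less than $1$ for all $\nu>0$.

As $s\to0$, both $\sin\alpha/\sin u$ and $\sin\alpha/\sinh y$ behave as
$(2\cos\alpha/3s)^{1/3}$, with expansions in powers of $s^{1/3}$. The two
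amplitudes are smooth elsewhere and decay exponentially together with their
derivatives. The endpoint $s=0$ therefore dominates at large $\nu$, and
\beq
J\sim(1+e^{-i\pi/3})\,\Gamma(\tfrac23)\left(\frac{2\nu\cos\alpha}{3}\right)^{1/3}.
\eeq
The overlap is thus governed by the turning point, which an expansion about the
horizon does not reach. We also note that the truncated integral in \cite{vgks}
equals $\Gamma(i\nu)(iq)^{-i\nu}$ with $q>0$. Its modulus contains $e^{+\pi\nu/2}$,
where that paper has $e^{-\pi\nu/2}$.

\end{document}
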